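\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\done}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title[Polarized relations without scales]{Polarized relations at singulars without scales or saturated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti proved that the relations
$\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_0}_2$ and
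$\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_1}_2$
are independent of ZFC, using a huge cardinal for the second one.
We give a short self-contained proof, in which the second relation is forced by the ordinary L\'evy collapse from a weaker hypothesis.
We also obtain
$\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_2}_2$
under ${\rm AD}+V=L(\mathbb{R})$.
\end{abstract}

\maketitle

\section{Introduction}

The symbol $\binom{\mu}{\lambda}\rightarrow\binom{\rho}{\nu}_Z$ asserts that every $c:\mu\times\lambda\rightarrow Z$ is constant on some product $A\times B$ with $A\in[\mu]^\rho$ and $B\in[\lambda]^\nu$.
Problem 15 of Erd\H{o}s, Hajnal and Rado \cite{EHR} concerns the two relations
\[
(1)\quad\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_0}_2,
\qquad\qquad
(2)\quad\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_1}_2.
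\]
Garti \cite{Garti} showed that both are independent of ZFC, the consistency of (2) being relative to a huge cardinal.
For the negative direction he uses a forcing of Prikry \cite{Prikry}.
For the positive direction of (2) he quotes the consistency of $\binom{\aleph_1}{\aleph_2}\rightarrow\binom{\aleph_1}{\aleph_1}_2$, which Laver \cite{Laver82} obtained by forcing an $(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal over $\omega_1$.
He then transfers this relation to $\aleph_{\omega_1}$ along a pcf scale.
The deepest ingredient is Laver's theorem.
Constructions of this kind have since been streamlined by Shioya \cite{Shioya} and Eskew \cite{Eskew}, but they still rest on iterated collapses and on forms of hugeness.

Our proof needs none of these three tools.
Prikry's forcing is replaced by Cohen reals, following Hajnal and Juh\'asz (see \cite{Tsukuura}).
The scale is replaced by the pigeonhole principle.
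Finally, instead of quoting Laver's theorem we prove directly that $\binom{\aleph_1}{\aleph_2}\rightarrow\binom{\aleph_1}{\aleph_1}_2$ holds once an inaccessible limit of supercompact cardinals is L\'evy collapsed to $\aleph_2$.
Laver's ideal handles $\aleph_0$ colors, but the problem involves only two, and for two colors there is a dichotomy.
Either one stationary set is contained, modulo clubs, in the $0$-sets of $\aleph_2$ columns, or the $1$-sets of all late columns meet every stationary set that appeared early in the collapse.
Each alternative yields a monochromatic product.

To our knowledge this argument is new, although its techniques are classical.
They are the reflection argument of Foreman, Magidor and Shelah \cite{FMS}, and Shelah's treatment of semiproper forcing at countable limits \cite{Shelah}.
The closest result that we know is due to Zhang \cite{Zhang}.
He derived $\binom{\aleph_1}{\aleph_2}\rightarrow\binom{\aleph_1}{k}_\omega$ for finite $k$ from Rado's conjecture, which holds after collapsing a supercompact cardinal, and he showed that the conjecture does not give $k=\aleph_0$.
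In a similar spirit, Jakob and Zhang \cite{JZ} recently removed a huge cardinal from a rainbow Ramsey theorem at $\omega_2$.

Relation (1) is settled in Theorem \ref{thmfirst} and relation (2) in Theorem \ref{thmsecond}.
Garti also proved, from ${\rm AD}+V=L(\mathbb{R})$, that $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_2}_{2^{\aleph_0}}$ for some singular $\mu$ of cofinality $\omega_1$.
He asked whether the two-color relation is consistent with ZF at $\mu=\aleph_{\omega_1}$.
Theorem \ref{thmzf} proves his result at this cardinal, and so answers the question.

We work in ZFC unless ZF is indicated.
Forcing conditions are partial functions, and $q$ is stronger than $p$ when $p\subseteq q$.
The letter $\chi$ denotes a sufficiently large regular cardinal.
The results in ZFC use only textbook facts, for which we refer to \cite{Jech}.

\section{Between Cohen reals and MA}

This section deals with relation (1).
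We start with the passage from $\cf(\mu)$ to $\mu$, which will serve in all three positive results.
It is a pigeonhole argument of a familiar kind.
The \emph{rows} of a coloring $c:\mu\times\lambda\rightarrow Z$ are the functions $c(\gamma,\cdot)$ for $\gamma<\mu$.
The set of distinct rows is well ordered by first occurrence, so no choice is involved in counting it.

\begin{lemma}[ZF]
\label{lemrows}
Let $\theta$ be regular, and let $\mu$ be the supremum of a strictly increasing sequence $(\mu_\xi:\xi<\theta)$ of infinite cardinals.
Assume that $\binom{\theta}{\lambda}\rightarrow\binom{\theta}{\nu}_Z$. \newline
If $c:\mu\times\lambda\rightarrow Z$ has fewer than $\mu$ distinct rows, then $c$ is constant on some $A\times B$ with $|A|=\mu$ and $|B|=\nu$.
\end{lemma}

\pf
Let $\rho<\mu$ be the number of distinct rows.
For each $\xi<\theta$ we have $\rho\cdot\mu_\xi<\mu$, so some row occurs at least $\mu_\xi$ times.
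Let $r_\xi$ be the first such row.
The coloring $(\xi,\alpha)\mapsto r_\xi(\alpha)$ is constant on some $I\times B$ with $|I|=\theta$ and $|B|=\nu$.
Take $A=\{\gamma<\mu: c(\gamma,\cdot)=r_\xi\text{ for some }\xi\in I\}$.
Then $|A|\geq\mu_\xi$ for every $\xi\in I$, so $|A|=\mu$.
\done{lemrows}

\begin{remark}
In ZFC one can replace the assumption on the rows by $\lambda^\nu\cdot|Z|<\mu$.
We shall not need this, but it recovers the transfer theorem of \cite{Garti} in its full generality.
For $B\in[\lambda]^\nu$ and $z\in Z$ let $X_{B,z}$ be the set of $\gamma<\mu$ whose row is constantly $z$ on $B$.
Suppose that all these sets have size less than $\mu$.
For each $\xi<\theta$ pick $\gamma_\xi<\mu$ outside all those of size at most $\mu_\xi$.
Every $X_{B,z}$ contains $\gamma_\xi$ for only boundedly many $\xi$, so the coloring $(\xi,\alpha)\mapsto c(\gamma_\xi,\alpha)$ contradicts the relation at $\theta$.
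\end{remark}

With $\aleph_1$ in place of $\mu$, the first part of the next theorem is due to Hajnal and Juh\'asz (see \cite{Tsukuura}) and the second to Laver \cite{Laver75}.
We include the proofs.

\begin{theorem}
\label{thmfirst}
Let $\mu>\cf(\mu)=\omega_1$.
\begin{enumerate}
\item[$(\aleph)$] Adding $\aleph_1$ Cohen reals forces $\binom{\mu}{\aleph_2}\nrightarrow\binom{\mu}{\aleph_0}_2$.
\item[$(\beth)$] Martin's axiom with $2^{\aleph_0}=\aleph_2$ implies $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_0}_2$.
\end{enumerate}
Hence relation $(1)$ is independent of ZFC.
\end{theorem}

\pf
$(\aleph)$ Any $\aleph_1$ functions from $\omega_1$ to $\omega_1$ are eventually dominated by a single function.
So in the ground model there are functions $f_\alpha:\omega_1\rightarrow\omega_1$, for $\alpha<\omega_2$, any two of which agree on a countable set only.
Add $g:\omega_1\times\omega_1\rightarrow 2$ by finite conditions.
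Let $(\mu_\xi:\xi<\omega_1)$ be increasing and cofinal in $\mu$, and put
\[
c(\gamma,\alpha)=g(\xi,f_\alpha(\xi)),\quad\text{where $\xi$ is least such that }\gamma<\mu_\xi.
\]
Let $B\in V[g]$ be a countably infinite subset of $\omega_2$.
By the countable chain condition, $B\in V[g\rest(\delta\times\omega_1)]$ for some $\delta<\omega_1$.
Increase $\delta$ so that for every $\xi\geq\delta$ the values $f_\alpha(\xi)$, $\alpha\in B$, are distinct.
For such $\xi$ these values form an infinite set in $V[g\rest(\delta\times\omega_1)]$.
The function $g(\xi,\cdot)$ is generic over that model, so it takes both colors on this set.
Thus no row $c(\gamma,\cdot)$ with $\gamma\geq\mu_\delta$ is constant on $B$.

$(\beth)$ Let $d:\omega_1\times\omega\rightarrow 2$, and fix a nonprincipal ultrafilter over $\omega$.
Each row of $d$ is constant on a member of the ultrafilter.
By Martin's axiom, some infinite $B\subseteq\omega$ is almost contained in each of these $\aleph_1$ sets.
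So for every $\xi$ there is $n<\omega$ such that $d(\xi,\cdot)$ is constant on $B\setminus n$, and uncountably many $\xi$ share the same $n$ and the same color.
This proves $\binom{\aleph_1}{\aleph_0}\rightarrow\binom{\aleph_1}{\aleph_0}_2$.
Given $c:\mu\times\omega_2\rightarrow 2$, apply Lemma \ref{lemrows} to $c\rest(\mu\times\omega)$, which has at most $2^{\aleph_0}<\mu$ distinct rows.
\done{thmfirst}

\section{Collapses and large sets}

We turn to relation (2).
It implies (1), so it fails after adding $\aleph_1$ Cohen reals, and our task is to force it.
Fix an inaccessible cardinal $\kappa$ for which
\[
(*)\qquad E=\{\beta<\kappa:\beta\text{ is $\lambda$-supercompact for all }\lambda\in[\beta,\kappa)\}\text{ is unbounded in }\kappa.
\]
The relevant normal measures belong to $V_\kappa$, so $(*)$ is a property of $V_\kappa$.
It holds at every inaccessible limit of supercompact cardinals.
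It also holds if $\kappa$ is huge.
Indeed, let $j:V\rightarrow M$ be a huge embedding with critical point $\kappa$.
For $\kappa\leq\lambda<j(\kappa)$, the measure over $\mathcal{P}_\kappa\lambda$ derived from $j$ lies in $V_{j(\kappa)}\subseteq M$.
Hence $\kappa\in j(E)$, so $E$ is unbounded.
Moreover, $(*)$ then holds in $M$ and reflects below $\kappa$, so it is strictly weaker than hugeness in consistency strength.

Let $\PP={\rm Col}(\omega_1,{<}\kappa)$, the set of countable partial functions $p:\kappa\times\omega_1\rightarrow\kappa$ with $p(\eta,\xi)<\eta$.
For an interval $I\subseteq\kappa$ we write $p\rest I$ for the restriction of $p$ to $I\times\omega_1$, and we let $\PP_I=\{p\rest I:p\in\PP\}$.
Let $G\subseteq\PP$ be generic, and let $W_\beta=V[G\cap\PP_\beta]$ for $\beta<\kappa$.
We use the following standard facts.
\begin{enumerate}
\item[$(a)$] A $\sigma$-closed forcing adds no countable sequences of ground model objects, and it preserves stationary subsets of $\omega_1$ and of $[X]^{\aleph_0}$.
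This applies to the extension of $W_\beta$ by $\PP_{[\beta,\kappa)}$, which is $V[G]$.
\item[$(b)$] In $V[G]$ we have CH and $\kappa=\aleph_2$.
Every subset of $\omega_1$ lies in some $W_\beta$, and each $W_\beta$ contains only $\aleph_1$ of them.
\item[$(c)$] If $\QQ\in N\prec\mathcal{H}(\chi)$ and $K\subseteq\QQ$ is generic, then $N[K]$ is an elementary submodel of the $\mathcal{H}(\chi)$ of the extension.
\end{enumerate}

\begin{definition}
Large sets. \newline
A set $A\subseteq\omega_1$ is \emph{$\beta$-large} iff $A\cap Y$ is stationary for every stationary $Y\subseteq\omega_1$ which belongs to $W_\beta$.
\end{definition}

By $(a)$, this has the same meaning in $V[G]$ as in any $W_\gamma$ with $\gamma\geq\beta$ that contains $A$.
We shall show that countably many large sets, taken from successive stages of the collapse, have a large intersection.
Supercompactness enters only through the following reflection property from \cite{FMS}.

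\begin{claim}
\label{clmreflect}
Let $\beta\in E$ and work in $W_\beta$.
Suppose that $\omega_1\subseteq X$, $|X|<\kappa$ and $T\subseteq[X]^{\aleph_0}$ is stationary. \newline
Then there is a continuous increasing sequence $(x_\xi:\xi<\omega_1)$ of countable subsets of $X$, whose union contains $\omega_1$, such that $\{\xi:x_\xi\in T\}$ is stationary.
\end{claim}

\pf
We may assume that $X$ is an ordinal $\lambda<\kappa$.
Take $j:V\rightarrow M$ with critical point $\beta$ such that $j(\beta)>\lambda$ and ${}^\lambda M\subseteq M$.
Then $j$ is the identity on $\PP_\beta$, and $j(\PP_\beta)={\rm Col}(\omega_1,{<}j(\beta))$ is the product of $\PP_\beta$ and a $\sigma$-closed forcing.
Let $K$ be generic over $W_\beta$ for the latter, and lift $j$ to $j:W_\beta\rightarrow M'=M[G\cap\PP_\beta][K]$.

In $M'$ the ordinal $\lambda$ is the union of a continuous increasing sequence $(y_\xi:\xi<\omega_1)$ of countable sets.
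By $(a)$, $T$ is stationary in $W_\beta[K]$, and hence so is $\{\xi:y_\xi\in T\}$.
For each $\xi$ in this set, $j''y_\xi=j(y_\xi)\in j(T)$.
Since $j\rest\lambda\in M$, the sequence $(j''y_\xi:\xi<\omega_1)$ belongs to $M'$, where it witnesses the conclusion for $j(\lambda)$ and $j(T)$.
The claim follows by elementarity.
\done{clmreflect}

The next proof adapts the argument of \cite{FMS} that, under reflection, a forcing which preserves stationary subsets of $\omega_1$ is semiproper.

\begin{lemma}
\label{lemstep}
Let $\beta\in E$ and work in $W_\beta$.
Let $\QQ=\PP_{[\beta,\gamma)}$, where $\beta<\gamma<\kappa$, and let $\dot K$ name its generic filter.
Suppose that $r\in\QQ$ forces $\dot A$ to be $\beta$-large, and that $N\prec\mathcal{H}(\chi)$ is countable with $\QQ,r,\dot A\in N$.
Put $\delta=N\cap\omega_1$. \newline
Then some $r'\supseteq r$ in $\QQ$ forces that $\delta\in\dot A$ and $N[\dot K]\cap\omega_1=\delta$.
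\end{lemma}

\pf
Let $X$ consist of the countable ordinals together with all functions from maximal antichains of $\QQ$ into $\omega_1$.
We regard these functions as names for countable ordinals.
Since $\kappa$ is inaccessible in $W_\beta$, we have $|X|<\kappa$.
Call $x\in[X]^{\aleph_0}$ \emph{good} if $x\cap\omega_1$ is an ordinal $\xi$, and some extension of $r$ forces that $\xi\in\dot A$ and that all names in $x$ have values below $\xi$.
Every countable ordinal in $N[\dot K]$ is the value of a name in $N\cap X$, so it is enough to show that $N\cap X$ is good.

Suppose not, and let $T$ be the set of all $x\in[X]^{\aleph_0}$ which are not good.
Then $T\in N$ and $N\cap X\in T$.
As $N\cap X$ belongs to every club of $[X]^{\aleph_0}$ that lies in $N$, the set $T$ is stationary.
Take $(x_\xi:\xi<\omega_1)$ from Claim \ref{clmreflect}, so that $Y=\{\xi:x_\xi\in T\}$ is a stationary set in $W_\beta$.

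Let $K\subseteq\QQ$ be generic with $r\in K$.
In $W_\beta[K]$ there are club many $\xi$ such that $x_\xi\cap\omega_1=\xi$ and all names in $x_\xi$ have values below $\xi$.
By largeness, one such $\xi$ belongs to $\dot A^K\cap Y$.
Some extension of $r$ in $K$ forces these facts about $\xi$.
So $x_\xi$ is good, contradicting $\xi\in Y$.
\done{lemstep}

We now apply this lemma $\omega$ times with the same $\delta$, in the manner of the preservation theorems of \cite{Shelah}.

\begin{lemma}
\label{lemmeet}
Work in $V[G]$.
Let $0<\tau<\omega_1$ and let $(\beta_i:i\leq\tau)$ be an increasing sequence of members of $E$.
Suppose that $A_i\in W_{\beta_{i+1}}$ is $\beta_i$-large for every $i<\tau$. \newline
Then $\bigcap_{i<\tau}A_i$ is $\beta_0$-large.
\end{lemma}

\pf
We argue by induction on $\tau$, the case $\tau=1$ being trivial.
Fix a stationary $Y\in W_{\beta_0}$.
By $(a)$ we have $\bigcap_{\rho\leq i<\sigma}A_i\in W_{\beta_\sigma}$ whenever $\rho<\sigma\leq\tau$.
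If $\tau=\sigma+1$, then $Y\cap\bigcap_{i<\sigma}A_i$ is a stationary set in $W_{\beta_\sigma}$, so its intersection with $A_\sigma$ is stationary.
If $\tau$ is a limit ordinal, cut it into $\omega$ consecutive bounded intervals and replace the sets indexed by each interval with their intersection.
By the induction hypothesis, this reduces the problem to the case $\tau=\omega$.

For this case we regard $W=W_{\beta_0}$ as the ground model and force with $\PP_{[\beta_0,\kappa)}$.
Let $\dot K_n$ name the generic filter on $\PP_{[\beta_0,\beta_n)}$, and let $\dot A_n$ be a $\PP_{[\beta_0,\beta_{n+1})}$-name for $A_n$.
The sequence $((\beta_n,\dot A_n):n<\omega)$ lies in $W$ by $(a)$.
If $Y\cap\bigcap_nA_n$ is nonstationary, then there are a name $\dot C$ and a condition $p_0$ forcing that each $\dot A_n$ is $\beta_n$-large and that $\dot C$ is a club disjoint from $Y\cap\bigcap_n\dot A_n$.

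In $W$, choose a countable $N\prec\mathcal{H}(\chi)$ containing all these objects, with $\delta=N\cap\omega_1\in Y$.
Let $(\delta_n:n<\omega)$ be cofinal in $\delta$.
We construct conditions $p_0\subseteq p_1\subseteq\cdots$ in $W$ such that:
\begin{enumerate}
\item[$(i)$] $p_n\rest\beta_n$ forces that $N[\dot K_n]\cap\omega_1=\delta$ and $p_n\rest[\beta_n,\kappa)\in N[\dot K_n]$.
\item[$(ii)$] $p_{n+1}$ forces that $\delta\in\dot A_n$ and $\dot C\cap(\delta_n,\delta)\neq\varnothing$.
\end{enumerate}
Clause $(i)$ holds for $n=0$, since $\PP_{[\beta_0,\beta_0)}$ is trivial and $p_0\in N$.

Given $p_n$, take any generic $K_n$ containing $p_n\rest\beta_n$.
Work in $W[K_n]$, reading $\dot C$ and $\dot A_n$ as names for the remaining coordinates.
By $(c)$ and $(i)$, there are $\eta\in(\delta_n,\delta)$ and $t\in N[K_n]\cap\PP_{[\beta_n,\kappa)}$ such that $t$ extends $p_n\rest[\beta_n,\kappa)$ and forces $\eta\in\dot C$.
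The condition $r=t\rest\beta_{n+1}$ belongs to $N[K_n]$.
It forces $\dot A_n$ to be $\beta_n$-large, because $t$ does and the statement depends only on the coordinates below $\beta_{n+1}$.
Lemma \ref{lemstep}, applied to $N[K_n]$, gives $r'\supseteq r$ in $\PP_{[\beta_n,\beta_{n+1})}$ which forces that $\delta\in\dot A_n$ and $N[\dot K_{n+1}]\cap\omega_1=\delta$.

The objects $\eta,t,r'$ belong to $W$.
Choose $q\in K_n$ which extends $p_n\rest\beta_n$ and forces that they have the properties just stated, and put $p_{n+1}=q\cup r'\cup t$.
Then $(ii)$ holds.
So does $(i)$ for $n+1$, because $p_{n+1}\rest\beta_{n+1}=q\cup r'$, while the rest of $p_{n+1}$ is $t\rest[\beta_{n+1},\kappa)$, which $q$ forces to lie in $N[\dot K_n]$.

By $(ii)$, the condition $\bigcup_np_n$ forces that $\delta$ belongs to every $\dot A_n$ and is a limit point of $\dot C$.
Since $\delta\in Y$, this contradicts the choice of $p_0$.
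\done{lemmeet}

We are ready for the dichotomy.
The last paragraph of the following proof is the Galvin-style use of CH (see \cite{BHM}) by which one also passes from a Laver ideal to the partition relation.

\begin{theorem}
\label{thmlevy}
In $V[G]$ we have $\binom{\aleph_1}{\aleph_2}\rightarrow\binom{\aleph_1}{\aleph_1}_2$.
\end{theorem}

\pf
Let $c:\omega_1\times\omega_2\rightarrow 2$, and put $A^\ell_\alpha=\{\xi<\omega_1:c(\xi,\alpha)=\ell\}$.
We first find $\ell<2$ and $S\in[\omega_2]^{\aleph_2}$ such that any countably many of the sets $A^\ell_\alpha$, $\alpha\in S$, have a stationary intersection.

Suppose that there is a stationary $Y$ such that $Y\cap A^1_\alpha$ is nonstationary for $\aleph_2$ many $\alpha$.
Let $S$ be the set of these $\alpha$ and let $\ell=0$.
Each countable intersection in question contains all of $Y$ except for a nonstationary set, as required.

Suppose that there is no such $Y$.
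Each $W_\beta$ contains only $\aleph_1$ stationary sets, so all but at most $\aleph_1$ of the ordinals $\alpha$ are such that $A^1_\alpha$ is $\beta$-large.
By $(*)$ and $(b)$ we can therefore choose, by recursion on $i<\omega_2$, increasing sequences of ordinals $\beta_i\in E$ and $\gamma_i<\omega_2$ such that $A^1_{\gamma_i}$ is $\beta_i$-large and belongs to $W_{\beta_{i+1}}$.
Lemma \ref{lemmeet} applies to every countable subsequence, so we take $S=\{\gamma_i:i<\omega_2\}$ and $\ell=1$.

Now write $A_\alpha=A^\ell_\alpha$, and for a countable $y\subseteq\omega_1$ let $S_y=\{\alpha\in S:y\subseteq A_\alpha\}$.
By CH, some $\alpha^*\in S$ lies outside every countable $S_y$.
Thus $S_y$ is uncountable for each countable $y\subseteq A_{\alpha^*}$.
By recursion on $i<\omega_1$ choose first $\alpha_i$ and then $\xi_i$, each different from its predecessors, with
\[
\alpha_i\in S_{\{\xi_k:k<i\}},\qquad \xi_i\in A_{\alpha^*}\cap\bigcap_{k\leq i}A_{\alpha_k}.
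\]
Both choices are made from uncountable sets.
We have $\xi_k\in A_{\alpha_i}$ for $k<i$ by the choice of $\alpha_i$, and for $k\geq i$ by the choice of $\xi_k$.
Hence $c$ is constantly $\ell$ on $\{\xi_k:k<\omega_1\}\times\{\alpha_i:i<\omega_1\}$.
\done{thmlevy}

\begin{theorem}
\label{thmsecond}
Assume that there is a huge cardinal, or just an inaccessible $\kappa$ satisfying $(*)$. \newline
Then in some forcing extension $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_1}_2$ holds for every $\mu>\cf(\mu)=\omega_1$.
Hence relation $(2)$ is independent of ZFC, relative to this assumption.
\end{theorem}

\pf
First force $2^\kappa=\kappa^+$ by adding a Cohen subset of $\kappa^+$.
This adds no subsets of $\kappa$, so the hypothesis is preserved.
Then force with $\PP$, which has size $\kappa$.
In the extension, a coloring $c:\mu\times\omega_2\rightarrow 2$ has at most $2^{\aleph_2}=\aleph_3<\mu$ distinct rows.
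So Theorem \ref{thmlevy} and Lemma \ref{lemrows} give the positive relation.
The negative relation is consistent by Theorem \ref{thmfirst}$(\aleph)$.
\done{thmsecond}

Under the same assumption, both relations are independent of ${\rm ZFC}+{\rm GCH}$.
Adding $\aleph_1$ Cohen reals preserves GCH.
For the positive direction, force with $\PP$ over $L[a]$, where $a\subseteq\kappa$ codes $V_\kappa$.
This model satisfies $(*)$, and GCH holds in it from $\kappa$ on, so the extension satisfies GCH.

We have not tried to optimize the hypothesis $(*)$.

\begin{question}
What is the consistency strength of relation $(2)$, with or without GCH?
\end{question}

\section{Counting rows without choice}

Since Lemma \ref{lemrows} is a theorem of ZF, it also applies under determinacy.
By theorems of Solovay and Martin, ${\rm AD}+{\rm DC}$ implies that $\aleph_1,\aleph_2$ and $\aleph_{\omega+1}$ are measurable, see \cite{Kechris78}.
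By \cite{Kechris84}, DC follows from ${\rm AD}+V=L(\mathbb{R})$.
In the next statement $2^{\aleph_0}$ stands for the set of colors ${}^\omega 2$.

\begin{theorem}[ZF]
\label{thmzf}
Assume that $\aleph_1,\aleph_2$ and $\aleph_{\omega+1}$ are measurable, as they are under ${\rm AD}+V=L(\mathbb{R})$. \newline
Then $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_2}_{2^{\aleph_0}}$.
\end{theorem}

\pf
If $\rho$ is measurable and $\eta<\rho$, then every function from $\rho$ into ${}^\eta 2$ is constant on a set of size $\rho$.
Indeed, each of the $\eta$ coordinates has a unique fiber of measure one, and we intersect these fibers.
We use this observation three times.

Let $d:\omega_1\times\omega_2\rightarrow{}^\omega 2$.
The columns $d(\cdot,\alpha)$ are coded by elements of ${}^{\omega_1}2$, so $\aleph_2$ of them are equal to a single function $e:\omega_1\rightarrow{}^\omega 2$.
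In turn, $e$ is constant on a set of size $\aleph_1$.
Thus $\binom{\aleph_1}{\aleph_2}\rightarrow\binom{\aleph_1}{\aleph_2}_{2^{\aleph_0}}$, a relation already noted in \cite{Garti}.

Now let $c:\aleph_{\omega_1}\times\omega_2\rightarrow{}^\omega 2$.
Its rows are coded by elements of ${}^{\omega_2}2$, and by the observation there is no injection of $\aleph_{\omega+1}$ into that set.
So $c$ has fewer than $\aleph_{\omega+1}$ distinct rows, and Lemma \ref{lemrows} applies.
\done{thmzf}

By Theorem \ref{thmfirst}$(\aleph)$ this relation can fail, even for two colors.
Hence $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_2}_2$ is independent of ZF, relative to the consistency of AD.

\end{document}
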